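\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{externalthm}{Theorem}
\renewcommand{\theexternalthm}{\Alph{externalthm}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\wh}{\widehat}
\newcommand{\br}[1]{[\![#1]\!]}
\DeclareMathOperator{\ord}{ord}

\title{Bourgain's pointwise ergodic theorem over function fields:\\ the full range and estimates near $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
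L\^e and Lott proved an $L^2$ oscillation inequality for polynomial ergodic averages of commuting $\F_q[t]$-actions. We prove oscillation, variational and jump inequalities on $L^r$ for every $1<r<\infty$, with constants independent of the coefficients of the polynomials. The range is sharp: the averages along $u^j$ can diverge almost everywhere for an integrable function, unless $j$ is a power of the characteristic. We also go beyond the $L^r$ scale. On a probability space, the maximal, oscillation and variation operators map $L\log L\log\log L$ into $L^1$, so the averages converge almost everywhere on this class. This mapping property is optimal apart from the factor $\log\log L$.
\end{abstract}

\tableofcontents

\section{Introduction}

Bourgain \cite{Bo} proved that ergodic averages along integer polynomials converge almost everywhere for functions in $L^r$, $1<r<\infty$. Convergence fails on $L^1$ for the squares, by Buczolich--Mauldin \cite{BM}, and for higher powers, by LaVictoire \cite{La}. We study the same questions over function fields.

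Let $q$ be a power of a prime $p$ and put $R=\F_q[t]$. Let $T^{(1)},\ldots,T^{(\ell)}$ be commuting measure-preserving actions of the additive group of $R$ on a $\sigma$-finite measure space $(X,\mu)$. Given $P_1,\ldots,P_\ell\in R[u]$ of degree at most $D$, where $D\ge1$, put
\[
A_ng(x):=\frac1{q^n}\sum_{\deg u<n}g\big(T^{(1)}_{P_1(u)}\cdots T^{(\ell)}_{P_\ell(u)}x\big).
\]
For a sequence $(a_n)$ and positive integers $n_1<\cdots<n_k$, define the oscillation and the $\rho$-variation by
\[
\cO_{n_1,\ldots,n_k}(a_n):=\Big(\sum_{i<k}\sup_{n_i\le n<n_{i+1}}|a_n-a_{n_{i+1}}|^2\Big)^{1/2},
\qquad
V^\rho(a_n):=\sup_{m_1<m_2<\cdots}\Big(\sum_i|a_{m_{i+1}}-a_{m_i}|^\rho\Big)^{1/\rho}.
\]
The jump count $\cJ_\lambda(a_n)$ is the supremum of those $l$ for which there are $m_1<m_1'\le\cdots\le m_l<m_l'$ with $|a_{m_i'}-a_{m_i}|>\lambda$ for all $i$. Our starting point is the following result.

\begin{externalthm}[L\^e--Lott {\cite[Theorem 2]{LL}}]
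There is a constant $C=C(q,P_1,\ldots,P_\ell)$ such that $\|\cO_{n_1,\ldots,n_k}(A_ng)\|_{L^2}\le C\|g\|_{L^2}$ for all $n_1<\cdots<n_k$. In particular, $A_ng$ converges almost everywhere for $g\in L^2(X)$.
\end{externalthm}

We first extend this to all exponents and make it uniform in the polynomials.

\begin{thm}\label{Lr}
Let $1<r<\infty$ and $\rho>2$. There is a constant $C=C(q,D,r,\rho)$ such that the following hold for every $g\in L^r(X)$.
\begin{enumerate}[label=(\arabic*)]
\item $\|\cO_{n_1,\ldots,n_k}(A_ng)\|_{L^r}\le C\|g\|_{L^r}$ for all $n_1<\cdots<n_k$.
\item $\|\sup_n|A_ng|\|_{L^r}+\|V^\rho(A_ng)\|_{L^r}\le C\|g\|_{L^r}$.
\item $\|\lambda\cJ_\lambda(A_ng)^{1/2}\|_{L^r}\le C\|g\|_{L^r}$ for all $\lambda>0$.
\item $A_ng$ converges almost everywhere and in $L^r(X)$.
\end{enumerate}
\end{thm}

Our main result goes further. Put $\Psi(x):=x\log(e+x)\log\log(e^e+x)$.

\begin{thm}\label{Orlicz}
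Let $\mu(X)=1$ and $\rho>2$. There is a constant $C=C(q,D,\rho)$ such that, for all measurable $g$ and all $n_1<\cdots<n_k$,
\[
\int_X\Big(\sup_n|A_ng|+V^\rho(A_ng)+\cO_{n_1,\ldots,n_k}(A_ng)\Big)\,d\mu\le C+C\int_X\Psi(|g|)\,d\mu.
\]
In particular, $A_ng$ converges almost everywhere whenever $\Psi(|g|)$ is integrable.
\end{thm}

Some condition beyond integrability is necessary.

\begin{thm}\label{bad}
Let $\ell=1$ and $P_1(u)=u^j$, where $j\ge2$ is not a power of $p$. There are a measure-preserving $R$-action on a probability space and a nonnegative $g\in L^1$ such that $\limsup_nA_ng=\infty$ almost everywhere.
\end{thm}

If $j$ is a power of $p$, then $(A_ng)$ is a reverse martingale, and it converges for every $g\in L^1$. The inequality in Theorem~\ref{Orlicz} fails if $\Psi$ is replaced by a function that is $o(x\log x)$. Indeed, for $P_1(u)=u$, $X=R/t^KR$ and $g=q^K\1_{\{0\}}$, the integral of $\sup_nA_ng$ has order $K$. We have not been able to decide whether $\Psi(x)$ can be replaced by $x\log(e+x)$. Nor do we determine the largest Orlicz class on which the averages converge.

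Over the integers, the inequalities of Theorem~\ref{Lr} are known; see \cite{MSZ,MSS} and the references there. We know of no integer analogue of Theorem~\ref{Orlicz}, even for the squares and with an arbitrary power of the logarithm. For comparison, Mousavi \cite{Mo} bounds the $L^r$ norm of the maximal operator along prime squares by $\exp(\frac C{r-1}\log\frac e{r-1})$ for $1<r\le2$. This grows too quickly to extrapolate to any class $L(\log L)^C$.

From \cite{LL} we take the normal form, the division into small and large scales, and the $\varepsilon$-free Weyl estimate, which builds on \cite{LLW,CGLLW}. The proof of Theorem~\ref{Lr} otherwise follows the integer theory. It uses a function-field version of the Ionescu--Wainger theorem \cite{IW}, modelled on Tao's adelic treatment \cite{Ta} and on the versions for canonical fractions in \cite{KMPWW,KMSZ}. For Theorem~\ref{Orlicz} we use the notion of a global function from Keevash--Lifshitz--Long--Minzer \cite{KLLM}. Our Lemma~\ref{level} is inspired by the arithmetic level-$d$ inequality of Green--Sawhney \cite{GS}, and decompositions of functions on product spaces into pieces of this kind appear in \cite{GLMWZ}. The proof of Theorem~\ref{bad} uses the thickened power residues and the ``leakage'' idea of \cite{BM,La}, with their induction replaced by a one-parameter recursion.

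\section{Notation}

\begin{itemize}
\item The letters $h,H,W$ denote monic elements of $R$, and $\varpi$ denotes a monic irreducible, which we call a prime. We write $|h|=q^{\deg h}$, and $\omega(h)$ is the number of primes dividing $h$. There are at most $q^s/s$ primes of degree $s$.

\item Put $\cK:=\{1\le j\le D:p\nmid j\}$ and
\[
G:=R^{\cK},\qquad\gamma(u):=(u^j)_{j\in\cK},\qquad B_n:=\{x\in G:\deg x_j<jn\ \text{for all }j\}.
\]
The $B_n$ are increasing finite subgroups of $G$, with $B_0=\{0\}$ and with $[B_{n+1}:B_n]$ independent of $n$.

\item Let $\mathbb T=\F_q((1/t))/R$, identified with the Laurent series $\alpha$ of degree $\ord\alpha<0$. The characters of $G$ are
\[
\chi_\alpha(x):=\exp\Big(\frac{2\pi i}p\operatorname{Tr}_{\F_q/\F_p}\operatorname{res}(\alpha\cdot x)\Big)\qquad(\alpha\in\mathbb T^{\cK}),
\]
where $\operatorname{res}$ is the coefficient of $t^{-1}$. The annihilator of $B_n$ is $B_n^\perp=\{\alpha:\ord\alpha_j<-jn\text{ for all }j\}$.

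\item For rational $\theta\in\mathbb T^{\cK}$, let $h_\theta$ be the least common denominator of its coordinates, and put $\Theta_s:=\{\theta:\deg h_\theta\le s\}$. Since $B_n$ maps onto $G/hG$ when $\deg h\le n$,
\begin{equation}\label{sep}
\Theta_n\cap B_n^\perp=\{0\}.
\end{equation}
In particular, if $n\ge2s$, the characters $\chi_\theta$ with $\theta\in\Theta_s$ are orthonormal on each coset of $B_n$.

\item We work mostly on a finite group $B_K$, and all scales $n$ are then at most $K$. The mean $\E$ and the norms $\|\cdot\|_r$ refer to the uniform probability measure, and $\wh f(\alpha)=\E(f\overline{\chi_\alpha})$. The multiplier of a convolution operator $U$ is defined by $U\chi_\alpha=\wh U(\alpha)\chi_\alpha$. The exponent conjugate to $r$ is $r'$.

\item For a subgroup $\Gamma$, the operator $E_\Gamma$ averages over cosets of $\Gamma$. Put $E_n:=E_{B_n}$ and $E_{h,n}:=E_{hG\cap B_n}$. The multiplier of $E_{h,n}$ is the indicator of $\{\theta:h_\theta\mid h\}+B_n^\perp$.

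\item Implied constants, and small constants $c>0$, may depend on $q,D,\rho$ and on the Lebesgue exponents in use. They never depend on $K$ or on $n_1,\ldots,n_k$. The value of $c$ may change from line to line.
\end{itemize}

\section{Sketch of proof}

Theorems~\ref{Lr} and~\ref{Orlicz} reduce to estimates for the operators
\[
M_nf(x):=\E_{\deg u<n}f(x+\gamma(u))
\]
on $B_K$. For Theorem~\ref{Lr} we sort the major arcs by a height $s$. The piece of height $s$ gains $q^{-cs}$ on $L^2$ and loses only $q^{\varepsilon s}$ on other Lebesgue spaces, so we can interpolate.

Interpolation is too wasteful for Theorem~\ref{Orlicz}. There we consider $0\le f\le1$ of mean about $e^{-L}$, and we may lose only a factor $L\log L$. Call $f$ global if it has no substantial density increment on a residue class. For such $f$ we show that the Fourier coefficients at rational points, weighted by Gauss sums, have $\ell^2$ norm controlled by the local \emph{mean} of $f$. This allows us to apply Calder\'on--Zygmund theory to the vector of these coefficients.

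To reduce to global functions, we use the fact that the restriction of $\gamma$ to a progression $b+WR$ is an affine image of $\gamma$. We split $f$ into pieces attached to such progressions, and choose the splitting that minimizes a concave energy. A piece which is not global could be split further at lower energy, so all the relevant pieces are global.

\section{The oscillation seminorm}

Fix $\rho>2$ and $n_1<\cdots<n_k\le K$. For sequences of numbers $a_n$ and of functions $F_n$, put
\[
\cN(a_n):=\sup_n|a_n|+V^\rho(a_n)+\cO_{n_1,\ldots,n_k}(a_n),\qquad
\br{F_n}_r:=\|\cN(F_n)\|_r+\sup_{\lambda>0}\|\lambda\cJ_\lambda(F_n)^{1/2}\|_r.
\]
The functional $\cN$ satisfies the triangle inequality, and
\begin{equation}\label{V2}
\cN(a_n)+\lambda\cJ_\lambda(a_n)^{1/2}\ll\sup_n|a_n|+V^2(a_n)\ll\Big(\sum_n|a_n|^2\Big)^{1/2}.
\end{equation}
Since $\cJ_\lambda(\sum_{s\ge1}a_{s,n})\le\sum_s\cJ_{\lambda/(2s^2)}(a_{s,n})$, we also have
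\begin{equation}\label{tri}
\br{\textstyle\sum_{s\ge1}F_{s,n}}_r\ll\sum_{s\ge1}s^2\br{F_{s,n}}_r.
\end{equation}
We write $\cN(a_n:n\ge n_0)$ for $\cN(\1_{n\ge n_0}a_n)$, and similarly for $\br{\cdot}_r$. Truncation to an interval increases $\cN$ and $\lambda\cJ_\lambda^{1/2}$ by at most $O(\sup|a_n|)$, and all our estimates are uniform in $n_1,\ldots,n_k$. We may therefore truncate sequences and shift their indices freely.

We use two standard facts. First, if $(\Gamma_n)$ is an increasing sequence of subgroups, then $(E_{\Gamma_n}f)$ is a reverse martingale. The maximal, variational, jump and oscillation inequalities for martingales \cite{Le,PX,JKRW,MSW} give
\begin{equation}\label{mart}
\br{E_{\Gamma_n}f}_r\ll\|f\|_r\qquad(1<r<\infty).
\end{equation}
Second, we have the Rademacher--Menshov inequality (see \cite{MSW})
\begin{equation}\label{RM}
V^2(a_0,\ldots,a_{2^l})\ll\sum_{i=0}^l\Big(\sum_{0\le d<2^{l-i}}|a_{(d+1)2^i}-a_{d2^i}|^2\Big)^{1/2}.
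\end{equation}

\section{Reduction to a finite model}

Let $P\in R[u]$ have degree at most $D$. Every integer in $[1,D]$ is uniquely of the form $jp^\nu$ with $j\in\cK$. Hence there is a unique map $\Phi_P\colon G\to R$ of the form $\Phi_P(x)=\sum_{j,\nu}a_{j,\nu}x_j^{p^\nu}$ such that
\begin{equation}\label{normal}
P(u)=P(0)+\Phi_P(\gamma(u))\qquad(u\in R).
\end{equation}
This map is additive. As in \cite[Section 5]{LL}, this reduces matters to the operators $M_n$.

\begin{thm}\label{discLr}
If $1<r<\infty$ and $f\colon B_K\to\mathbb C$, then $\br{M_nf}_r\ll\|f\|_r$.
\end{thm}

\begin{thm}\label{discEnd}
If $L\ge2$ and $f\colon B_K\to[0,1]$, then $\E\,\cN(M_nf)\ll L\log L\cdot\E f+e^{-L}$.
\end{thm}

\begin{proof}[Proof of Theorems \ref{Lr} and \ref{Orlicz} assuming Theorems \ref{discLr} and \ref{discEnd}]
The maps $\widetilde T_z:=\prod_iT^{(i)}_{\Phi_{P_i}(z)}$ form a measure-preserving action of $G$. Put $g_0=g\circ\prod_iT^{(i)}_{P_i(0)}$ and $f_x(z)=g_0(\widetilde T_zx)$. By \eqref{normal},
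\[
A_ng(\widetilde T_zx)=M_nf_x(z)\qquad(z\in B_K,\ n\le K).
\]
Apply Theorem~\ref{discLr} to $f_x$, take $r$th powers, integrate in $x$, and let $K\to\infty$. This gives (1)--(3) of Theorem~\ref{Lr}. A sequence of finite $\rho$-variation converges, so (4) follows from (2) and dominated convergence.

In the same way, if $\mu(X)=1$ and $0\le g\le1$, then Theorem~\ref{discEnd} gives
\[
\int\cN(A_ng)\,d\mu\ll L\log L\int g\,d\mu+e^{-L}.
\]
It suffices to prove Theorem~\ref{Orlicz} for $g\ge0$. The part $g\1_{g\le1}$ contributes $O(1)$. For $i\ge1$ put $g_i=g\1_{e^{i-1}<g\le e^i}$, and apply the last estimate to $e^{-i}g_i$ with $L=2i$. Then $g_i$ contributes $O(i\log(2i)\int g_i\,d\mu+e^{-i})$, and we sum over $i$.
\end{proof}

\section{The circle method}

The multiplier of $M_n$ is $\wh M_n(\alpha)=\E_{\deg u<n}\chi_\alpha(\gamma(u))$. We quote the following estimate, which applies because every element of $\cK$ is coprime to $p$.

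\begin{externalthm}[{\cite[Corollary C.1]{LL}}]\label{weyl}
There are $c,C>0$, depending only on $q$ and $\cK$, with the following property. Let $n$ be sufficiently large, let $0\le\eta\le cn$, and suppose that $|\wh M_n(\alpha)|\ge q^{-\eta}$. Then for each $j\in\cK$ there are $a_j\in R$ and a monic $h_j$ with
\[
\deg h_j\le C(\eta+1),\qquad\ord(h_j\alpha_j-a_j)<-jn+C(\eta+1).
\]
\end{externalthm}

For rational $\theta$, define the Gauss sum $\Lambda(\theta):=\E_{u\bmod h_\theta}\chi_\theta(\gamma(u))$. Note that
\begin{equation}\label{centre}
\wh M_n(\theta+\beta)=\Lambda(\theta)\qquad(\theta\in\Theta_n,\ \beta\in B_n^\perp).
\end{equation}

\begin{lem}\label{arcs}
Let $0\le s\le n$.
\begin{enumerate}[label=(\alph*)]
\item If $\alpha\notin\Theta_s+B_{n-s}^\perp$, then $|\wh M_n(\alpha)|\ll q^{-cs}$.
\item If $n\ge(D+1)s$, $\theta\in\Theta_s$ and $\beta\in B_{n-s}^\perp$, then $\wh M_n(\theta+\beta)=\Lambda(\theta)\wh M_n(\beta)$.
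\item For every rational $\theta$ we have $|\Lambda(\theta)|\ll|h_\theta|^{-c}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a) we may assume that $s$ is large. Apply Theorem~\ref{weyl} with $\eta$ a small multiple of $s$. If $|\wh M_n(\alpha)|\ge q^{-\eta}$, then $(a_j/h_j)_j$ lies in $\Theta_s$ and differs from $\alpha$ by an element of $B_{n-s}^\perp$.

For (b), let $\deg u<n$ and $\deg v<s$. Then $\deg((u+v)^j-u^j)<(j-1)n+s\le j(n-s)$, so $\chi_\beta(\gamma(u+v))=\chi_\beta(\gamma(u))$. Replace $u$ by $u+v$ in $\wh M_n(\theta+\beta)$ and average over $v$, which is equidistributed modulo $h_\theta$.

For (c), let $s=\deg h_\theta\ge1$ and $n=3s$. By \eqref{sep}, $\theta\notin\Theta_{s-1}+B_{n-s+1}^\perp$. Now use (a) and \eqref{centre}.
\end{proof}

For Theorem~\ref{discEnd} we need square-root cancellation at the primes.

\begin{lem}\label{weil}
There are $C_0\ge1$ and $0<c_0\le1/2$ such that $|\Lambda(\theta)|^2\le w(h_\theta)$, where $w$ is the multiplicative function with
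\[
w(\varpi^\nu)=C_0|\varpi|^{-1-c_0(\nu-1)}\qquad(\nu\ge1).
\]
\end{lem}

\begin{proof}
By partial fractions and the Chinese remainder theorem, we may assume that $h_\theta=\varpi^\nu$. Write $\theta\cdot\gamma(u)=\phi(u)/\varpi^\nu$ with $\phi\in R[u]$. The reduction of $\phi$ modulo $\varpi$ is nonzero, and all its exponents are coprime to $p$.

If $\nu=1$, Weil's bound \cite[Theorem 5.38]{LN} gives $|\Lambda(\theta)|\le D|\varpi|^{-1/2}$. If $\nu\ge2$, replace $u$ by $u+\varpi^{\nu-1}v$ and average over $v$. Only those $u$ with $\varpi\mid\phi'(u)$ contribute, and $\phi'$ is nonzero modulo $\varpi$. Hence $|\Lambda(\theta)|\le D|\varpi|^{-1}$. We use these bounds for bounded $\nu$, and Lemma~\ref{arcs}(c) for large $\nu$.
\end{proof}

\section{The major arc projections}

For a convolution operator $U$, put
\[
U^{[s]}f:=\sum_{\theta\in\Theta_s}\chi_\theta\,U(\overline{\chi_\theta}f),\qquad\Pi_{s,n}:=E_n^{[s]}.
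\]
The multiplier of $U^{[s]}$ is $\sum_{\theta\in\Theta_s}\wh U(\alpha-\theta)$. If $n\ge2s$, then \eqref{sep} shows that $\Pi_{s,n}$ is the Fourier projection onto $\Theta_s+B_n^\perp$.

In this section and the next, fix $1<r<\infty$. Let $m\ge4$ be the least even integer with $m'<r<m$, and put $\tau:=m+D+1$. The following multiplier theorem is proved in Appendix~\ref{appIW}.

\begin{prop}\label{IW}
Let $s\ge1$ and $n\ge ms$, and let $U$ be a convolution operator with $U=UE_n$. Then, for every $\varepsilon>0$,
\[
\|U^{[s]}\|_{m\to m}\ll_\varepsilon q^{\varepsilon s}\|U\|_{m\to m}.
\]
\end{prop}

A convolution operator has the same norm on $L^m$ and $L^{m'}$. Hence this also bounds the norm of $U^{[s]}$ on $L^{m'}$ and on $L^r$.

\begin{prop}\label{proj}
For $s\ge1$ we have $\br{\Pi_{s,n}f:n\ge\tau s}_r\ll_\varepsilon q^{\varepsilon s}\|f\|_r$. If $r=2$, the factor $q^{\varepsilon s}$ can be replaced by $s$.
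\end{prop}

\begin{proof}
Let $Q_s$ be the least common multiple of all $h$ of degree at most $s$. Put $k_s=\max(\tau s,\deg Q_s)$, so that $\log k_s\ll s$.

\emph{The small scales $\tau s\le n\le k_s$.} By \eqref{V2} and \eqref{RM}, it suffices to bound $\Pi_{s,\tau s}f$ and $O(s)$ square functions. By Khintchine's inequality, each square function is controlled in $L^r$ by operators $U^{[s]}$ with
\[
U=\sum_i\pm(E_{l_i}-E_{l_{i+1}}),\qquad\tau s\le l_1<l_2<\cdots.
\]
Such a $U$ is a martingale transform, so $\|U\|_{m\to m}\ll1$ by Burkholder's inequality. Thus Proposition~\ref{IW} applies. On $L^2$, each $U^{[s]}$ has norm at most $1$.

\emph{The large scales $n>k_s$.} Comparing multipliers and using \eqref{sep}, we find that $\Pi_{s,n}=E_{Q_s,n}\Pi_{s,k_s}$. By \eqref{mart}, these scales contribute $O(\|\Pi_{s,k_s}f\|_r)$. We conclude by Proposition~\ref{IW}, or by Plancherel's theorem if $r=2$.
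\end{proof}

\section{The full range of exponents}

\begin{proof}[Proof of Theorem \ref{discLr}]
For $s\ge1$ and $n\ge\tau s$, put
\[
M_{s,n}:=M_n(\Pi_{s,n-s}-\Pi_{s-1,n-s+1}),\qquad C_{s,n}:=M_n(\Pi_{s,n}-\Pi_{s-1,n}).
\]
Both operators are taken to be zero for $n<\tau s$. With $s(n)=\lfloor n/\tau\rfloor$, we have
\begin{equation}\label{decomp}
M_n=E_n+\sum_{s\ge1}M_{s,n}+M_n(1-\Pi_{s(n),n-s(n)}).
\end{equation}
The first term is covered by \eqref{mart}. The last has norm $O(q^{-cn})$ on $L^2$ by Lemma~\ref{arcs}(a), and norm $O_\varepsilon(q^{\varepsilon n})$ on $L^m$ and $L^{m'}$. By interpolation, its norms on $L^r$ are $O(q^{-cn})$, which is summable. By \eqref{tri}, it remains to show that
\begin{equation}\label{piece}
\br{M_{s,n}f}_r\ll q^{-cs}\|f\|_r.
\end{equation}

By \eqref{centre}, the multiplier of $C_{s,n}$ is $\sum_{\deg h_\theta=s}\Lambda(\theta)\1_{\theta+B_n^\perp}$. Hence $C_{s,n}=\Pi_{s,n}C_{s,\tau s}$ for $n\ge\tau s$. Interpolating between Lemma~\ref{arcs}(c) and Proposition~\ref{IW} gives $\|C_{s,\tau s}\|_{r\to r}\ll q^{-cs}$. Proposition~\ref{proj} now gives \eqref{piece} with $C_{s,n}$ in place of $M_{s,n}$.

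By \eqref{V2} and Khintchine's inequality, it suffices to prove that $\Delta:=\sum_n\pm(M_{s,n}-C_{s,n})$ has norm $O(q^{-cs})$ on $L^r$, for every choice of signs. For $n\ge\tau s$ we have
\[
M_{s,n}-C_{s,n}=Y_{s,n}-Y_{s-1,n},\qquad\text{where }Y_{i,n}:=M_n(\Pi_{i,n-i}-\Pi_{i,n}).
\]
The multiplier of the left side is $O(q^{-cs})$ by Lemma~\ref{arcs}. Since the sets $\Theta_i+B_n^\perp$ decrease with $n$, the right side shows that at each $\alpha$ this multiplier is nonzero for at most $2s$ values of $n$. Thus $\|\Delta\|_{2\to2}\ll sq^{-cs}$.

Next let $i\in\{s-1,s\}$. By Lemma~\ref{arcs}(b) and \eqref{centre},
\[
\sum_{n\ge\tau s}\pm Y_{i,n}=M_{(\tau-1)s}U^{[i]},\qquad\text{where }U:=\sum_{n\ge\tau s}\pm M_n(E_{n-i}-E_n).
\]
We have $U=UE_{(\tau-1)s}$ and $\|U\|_{2\to2}\le s$. Suppose that $a$ has mean zero and is supported on a coset $I$ of $B_l$. The terms of $Ua$ with $n\le l$ are supported on $I$, and those with $n\ge l+i$ vanish. Therefore $\|\1_{I^c}Ua\|_1\le2s\|a\|_1$. Lemma~\ref{CZ}(a) and duality give $\|U\|_{m\to m}\ll s$. By Proposition~\ref{IW}, $\Delta$ has norm $O_\varepsilon(q^{\varepsilon s})$ on $L^m$ and $L^{m'}$, and interpolation completes the proof.
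\end{proof}

Summing only the last term of \eqref{decomp} and the terms with $s>S$, we also obtain
\begin{equation}\label{tail}
\big\|\cN\big(M_n(1-\Pi_{S,n-S})f:n\ge\tau S\big)\big\|_2\ll q^{-cS}\|f\|_2\qquad(S\ge1).
\end{equation}

\section{Reduction to global functions}

We turn to Theorem~\ref{discEnd}. By Theorem~\ref{discLr}, we may assume that $L$ is large. With $c_0$ as in Lemma~\ref{weil}, put
\[
\sigma:=c_0/12,\qquad\delta:=1/\log L\le\sigma,\qquad N:=\lceil50L\log L\rceil.
\]
Let $\kappa$ be the completely multiplicative function with
\[
\kappa(\varpi):=|\varpi|^\delta\max(1,|\varpi|/L)^\sigma.
\]
We claim that
\begin{equation}\label{count}
\sum_W\kappa(W)^{-2/\sigma}\le e^{L/8}.
\end{equation}
Indeed, in the Euler product each of the $O(\sqrt L)$ primes with $|\varpi|\le\sqrt L$ contributes a factor $O(\log L)$. The other primes satisfy $\kappa(\varpi)\ge\sqrt e$ and $\kappa(\varpi)^{-2/\sigma}\le\min(1,L^2/|\varpi|^2)$. Together they contribute $\exp(O(L/\log L))$.

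Call a function $g\ge0$ \emph{global at scale $n_0$} if
\begin{equation}\label{global}
E_{h,n_0}g\le4\kappa(h)E_{n_0}g\quad\text{pointwise, whenever }\deg h\le N.
\end{equation}

\begin{prop}\label{globalprop}
Let $N\le n_0\le2N$, and let $g\colon B_K\to[0,1]$ be global at scale $n_0$. Then
\[
\E\,\cN(M_ng:n\ge3N)\ll L\log L\cdot\E g+e^{-L}.
\]
\end{prop}

We prove this in the next section. To apply it, we rescale progressions. For $\deg b<\deg W$, apply \eqref{normal} to the polynomials $(b+Wu)^j$, $j\in\cK$. This gives an additive map $\Phi_{W,b}\colon G\to G$ with
\begin{equation}\label{rescale}
\gamma(b+Wu)=\gamma(b)+\Phi_{W,b}(\gamma(u)).
\end{equation}
The binomial theorem and the uniqueness in \eqref{normal} give, respectively,
\begin{equation}\label{nest}
\Phi_{W,b}(B_n)\subseteq WG\cap B_{n+\deg W},\qquad\Phi_{W,b}\Phi_{h,b'}=\Phi_{Wh,b+Wb'}.
\end{equation}
For $g$ on $B_K$ and $x\in B_K$, call the function $z\mapsto g(x+\Phi_{W,b}(z))$ on $B_{K-\deg W}$ a \emph{$(W,b)$-slice} of $g$. Below, $\E_b$ denotes the average over $\deg b<\deg W$.

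\begin{lem}\label{split}
Let $K\ge2N$ and $f\colon B_K\to[0,1]$. There are functions $g_{W,b}\colon B_K\to[0,1]$, indexed by $\deg b<\deg W\le2N$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $\sum_Wg_{W,\,u\bmod W}=f$ for every $u\in R$.
\item $\sum_W\kappa(W)^{1/2}\,\E_b\,\E g_{W,b}\le1$.
\item If $\deg W\le N$, then every $(W,b)$-slice of $g_{W,b}$ is global at scale $2N-\deg W$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\Gamma_{W,b}=\Phi_{W,b}(B_{2N-\deg W})$. The families of nonnegative functions satisfying (a) form a compact set. Choose one that minimizes
\[
\mathcal E:=\sum_W\kappa(W)^{1/2}\,\E_b\,\E\sqrt{E_{\Gamma_{W,b}}g_{W,b}}.
\]
The family whose only nonzero member is $g_{1,0}=f$ shows that $\mathcal E\le1$. Since $g_{W,b}\le1$, this gives (b).

Suppose that (c) fails for $g=g_{W,b}$ and some $h$ with $\deg h\le N$. Necessarily $h\ne1$. Put
\[
\Gamma'=\Phi_{W,b}(hG\cap B_{2N-\deg W}).
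\]
There is then a coset $I'$ of $\Gamma'$, contained in a coset $I$ of $\Gamma_{W,b}$, such that the averages $\lambda'$ and $\lambda$ of $g$ on $I'$ and $I$ satisfy $\lambda'>4\kappa(h)\lambda$. Put $v=\E(g\1_{I'})>0$. Subtract $g\1_{I'}$ from $g_{W,b}$, and add it to $g_{Wh,b+Wb'}$ for every $b'$ with $\deg b'<\deg h$. This preserves (a).

By concavity of the square root, the subtraction lowers $\E\sqrt{E_{\Gamma_{W,b}}g}$ by at least $v/(2\sqrt\lambda)$. By \eqref{nest}, each $\Gamma_{Wh,b+Wb'}$ is contained in $\Gamma'$. Subadditivity of the square root and Jensen's inequality therefore show that each addition raises the corresponding mean by at most
\[
\E\sqrt{E_{\Gamma'}(g\1_{I'})}=v/\sqrt{\lambda'}.
\]
The total change in $\mathcal E$ is thus at most
\[
\frac{\kappa(W)^{1/2}\,v}{|W|}\Big(\frac{\kappa(h)^{1/2}}{\sqrt{\lambda'}}-\frac1{2\sqrt\lambda}\Big)<0,
\]
contradicting minimality.
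\end{proof}

\begin{proof}[Proof of Theorem \ref{discEnd} assuming Proposition \ref{globalprop}]
By \eqref{V2}, the scales $n<4N$ contribute $O(\sum_{n<4N}\E M_nf)=O(N\,\E f)$, which is acceptable. We may therefore assume that $K\ge4N$. For $n\ge4N$, Lemma~\ref{split}(a) and \eqref{rescale} give
\[
M_nf(x)=\sum_W\E_b\,\E_{\deg u<n-\deg W}\;g_{W,b}\big(x+\gamma(b)+\Phi_{W,b}(\gamma(u))\big).
\]
Write $g_{W,b}^x$ for the $(W,b)$-slice of $g_{W,b}$ through $x$. The triangle inequality and translation invariance yield
\begin{equation}\label{slices}
\E\,\cN(M_nf:n\ge4N)\le\sum_W\E_b\,\E_{x\in B_K}\big\|\cN\big(M_{n-\deg W}\,g_{W,b}^x:n\ge4N\big)\big\|_1.
\end{equation}
Put $v_W=\E_b\,\E g_{W,b}$. Averaging Lemma~\ref{split}(a) over $\deg u<2N$ shows that $\sum_Wv_W=\E f$.

First consider those $W$ with $\kappa(W)^{2/\sigma}\le e^{L/4}$. By \eqref{count}, there are at most $e^{3L/8}$ of them. Each has $\deg W\le N$, because $|W|^\delta\le\kappa(W)$. By Lemma~\ref{split}(c) and Proposition~\ref{globalprop}, their total contribution to \eqref{slices} is $O(L\log L\cdot\E f+e^{-5L/8})$.

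For the remaining $W$, use Theorem~\ref{discLr} with $r=1+\sigma/8$, so that $r'/(2r)=4/\sigma$. By H\"older's inequality, Lemma~\ref{split}(b) and \eqref{count}, their contribution is
\[
\ll\sum_Wv_W^{1/r}\le\Big(\sum_W\kappa(W)^{1/2}v_W\Big)^{1/r}\Big(\sum_W\kappa(W)^{-4/\sigma}\Big)^{1/r'}\le\big(e^{-L/4}e^{L/8}\big)^{1/r'},
\]
where the sums run over these $W$ only. We have proved the theorem with $e^{-cL}$ in place of $e^{-L}$. Replacing $L$ by $L/c$ completes the proof.
\end{proof}

\section{The estimate for global functions}

The next lemma is the main arithmetic estimate. Plancherel's theorem alone would bound its left side only by $O(e^{2L})$. Put $\widetilde w(h):=w(h)|h|^\delta$.

\begin{lem}\label{level}
Let $n_0\ge N$ and $S\le N/8$. If $g\colon B_{n_0}\to[0,e^{2L}]$ has mean $1$ and is global at scale $n_0$, then
\[
\sum_{\theta\in\Theta_S}\widetilde w(h_\theta)|\wh g(\theta)|^2\ll1.
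\]
\end{lem}

\begin{proof}
Call $h$ \emph{smooth} if all its prime factors have $|\varpi|\le L$, and \emph{rough} if none of them does.

\emph{The small primes.} Let $H$ be a random smooth polynomial whose prime exponents are independent, with
\[
\mathbf P(\varpi^\nu\mid H)=\min(1,\widetilde w(\varpi^\nu)).
\]
This is possible because the right side decreases to zero with $\nu$. The values $\widetilde w(\varpi^\nu)$ are bounded, and only $O(1)$ of them exceed $1$. Hence $\widetilde w(h)\ll\mathbf P(h\mid H)$ for smooth $h$, and $\widetilde w(h)\le1$ for rough $h$. Since $|\varpi|^\delta\le e$ for $|\varpi|\le L$,
\begin{equation}\label{Hmoment}
\mathbf E|H|^\delta\le\prod_{|\varpi|\le L}\Big(1+\delta\log|\varpi|\sum_{\nu\ge1}\widetilde w(\varpi^\nu)|\varpi|^{\delta\nu}\Big)\le\exp\Big(O\Big(\delta\sum_{|\varpi|\le L}\frac{\log|\varpi|}{|\varpi|}\Big)\Big)\ll1.
\end{equation}
For rough $h$, let $\Theta(H,h)$ be the set of $\theta$ with $h_\theta=h'h$ for some $h'\mid H$. The sum in the lemma is $O(\mathbf E\,\Sigma_H)$, where
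\[
\Sigma_H:=\sum_{h\text{ rough}}\widetilde w(h)\sum_{\theta\in\Theta(H,h)\cap\Theta_S}|\wh g(\theta)|^2.
\]
We always have $\Sigma_H\le\|g\|_2^2\le e^{2L}$, while \eqref{Hmoment} gives $\mathbf P(\deg H>N/2)\ll q^{-\delta N/2}\le e^{-2L}$. By \eqref{Hmoment} again, it suffices to show that
\begin{equation}\label{SigmaH}
\Sigma_H\ll|H|^\delta\qquad\text{whenever }\deg H\le N/2.
\end{equation}

\emph{The large primes.} Fix such an $H$. For rough $h$ with $\deg h\le N/2$, put
\[
g_h:=\sum_{\theta\in\Theta(H,h)}\wh g(\theta)\chi_\theta.
\]
By inclusion--exclusion, $g_h$ is a signed sum of $2^{\omega(h)}$ functions $E_{Hh',n_0}g$ with $h'\mid h$. So $g_h$ is real, and \eqref{global} gives
\begin{equation}\label{sup}
|g_h|\le4|H|^\delta\,2^{\omega(h)}\kappa(h).
\end{equation}
In particular, the term $h=1$ of $\Sigma_H$ is at most $\E(gg_1)\le4|H|^\delta$. Every other $h$ that occurs satisfies $s<\deg h\le2s$ for some $s=2^i\log_qL<S$ with $i\ge0$. The contribution of this range is at most $\E(g\phi)$, where
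\[
\phi:=\sum_{\substack{h\text{ rough}\\ s<\deg h\le2s}}\widetilde w(h)g_h.
\]
Let $m$ be the largest even integer not exceeding $N/(4s)$. Then $N/(8s)\le m\ll L$.

Expand $\E\phi^m$. Every frequency of a product $g_{h_1}\cdots g_{h_m}$ has a denominator of degree at most $N/2+2sm\le n_0$. If some prime divides exactly one of $h_1,\ldots,h_m$, then none of these frequencies is zero, and the product has mean zero by \eqref{sep}. For the other products we use \eqref{sup} and the inequality $|h|^\delta\le q^{-\delta s}\kappa(h)^2$, valid for $\deg h>s$. This gives
\[
\E\phi^m\le\big(4|H|^\delta q^{-\delta s}\big)^m\prod_{|\varpi|>L}\big((1+x_\varpi)^m-mx_\varpi\big),\qquad x_\varpi:=2\sum_{\nu\ge1}w(\varpi^\nu)\kappa(\varpi)^{3\nu}.
\]
For $|\varpi|>L$ we have $\kappa(\varpi)^3\le|\varpi|^{c_0/2}$ and $\kappa(\varpi)^3\le e^3(|\varpi|/L)^{1/4}$. Hence $x_\varpi\ll L^{-1/4}|\varpi|^{-3/4}$. It follows that $mx_\varpi\ll1$ and $\sum_{|\varpi|>L}x_\varpi^2\ll1/L$. Each factor of the product is therefore $1+O(m^2x_\varpi^2)$, and the product is at most $\exp(O(m^2/L))=\exp(O(m))$. We conclude that
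\[
\|\phi\|_m\ll|H|^\delta q^{-\delta s}.
\]
On the other hand, by the choice of $N$,
\[
\|g\|_{m'}\le\|g\|_\infty^{1/m}\le e^{16Ls/N}\le q^{\delta s/2}.
\]
H\"older's inequality gives $\E(g\phi)\ll|H|^\delta q^{-\delta s/2}=|H|^\delta\exp(-2^{i-1})$. Summing over $i$ proves \eqref{SigmaH}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{globalprop}]
The restriction of $g$ to the cosets of $B_{n_0}$ on which $E_{n_0}g<e^{-2L}$ has $L^2$ norm at most $e^{-L}$. By Theorem~\ref{discLr} we may discard it, and what remains is still global. Choose a power of two $S\ll L$ for which the factor $q^{-cS}$ in \eqref{tail} is at most $e^{-L}$. Since $L$ is large, $\max(8,\tau)S\le N$. By \eqref{tail}, it suffices to treat $M_n\Pi_{S,n-S}g$ for $n\ge3N$.

Define $\psi=(\psi_\theta)\colon B_K\to\ell^2(\Theta_S)$ by
\[
\psi_\theta:=|h_\theta|^{\delta/2}\Lambda(\theta)\,E_{n_0}(\overline{\chi_\theta}g).
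\]
On each coset of $B_{n_0}$ where $g$ does not vanish identically, apply Lemma~\ref{level} to a translate of $g/E_{n_0}g$. Together with Lemma~\ref{weil}, this gives
\begin{equation}\label{psi}
|\psi|\ll E_{n_0}g\le1.
\end{equation}
For any $\ell^2(\Theta_S)$-valued function $\varphi$, put $\mathcal R\varphi:=\sum_\theta|h_\theta|^{-\delta/2}\chi_\theta\varphi_\theta$. By Lemma~\ref{arcs}(b), and since $n-S\ge n_0$,
\begin{equation}\label{two}
M_n\Pi_{S,n-S}g=\mathcal RM_nE_{n-S}\psi=\mathcal RE_n\psi+\sum_{J=1,2,4,\ldots,S}\mathcal RV_{J,n}\psi,
\end{equation}
where $V_{J,n}:=M_n(E_{n-J}-E_{n-J'})$ and $J'=\lfloor J/2\rfloor$. We estimate each term by Lemma~\ref{CZ}(b).

\emph{The first term.} Put $U\varphi=\cN(\mathcal RE_n\varphi:n\ge3N)$. For $i\ge0$ let $s_i=\min(S,\lfloor2^i\log_qL\rfloor)$, and let $s_{-1}=-1$. Let $F_i$ be the part of $\mathcal RE_{n_0}\varphi$ with $s_{i-1}<\deg h_\theta\le s_i$. Orthogonality on the cosets of $B_{n_0}$ gives
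\[
\mathcal RE_n\varphi=\sum_i\Pi_{s_i,n}F_i,\qquad\|F_i\|_2\ll\exp(-2^{i-2})\|\varphi\|_2.
\]
By Proposition~\ref{proj} with $r=2$,
\[
\|U\varphi\|_2\ll\sum_is_i\|F_i\|_2\ll\log L\cdot\|\varphi\|_2.
\]
If $a$ has mean zero and is supported on a coset $I$ of some $B_l$, then every $E_na$ is supported on $I$, and so is $Ua$. Apply Lemma~\ref{CZ}(b) with $C_1\ll\log L$, $C_2=0$ and $z=2$. In view of \eqref{psi}, we get
\[
\E\,U\psi\ll L\log L\cdot\E g+e^{-2L}\log L.
\]

\emph{The remaining terms.} Put $U_J\varphi=(\sum_{n\ge3N}|V_{J,n}\varphi|^2)^{1/2}$. The functions $V_{J,n}\psi$ are constant on cosets of $B_{n_0}$. Using \eqref{V2}, and then Cauchy--Schwarz and orthogonality on each coset, we obtain
\[
\E\,\cN(\mathcal RV_{J,n}\psi:n\ge3N)\ll\E\Big(\sum_{n\ge3N}E_{n_0}|\mathcal RV_{J,n}\psi|^2\Big)^{1/2}\le\E\,U_J\psi.
\]
The multiplier of $V_{J,n}$ is supported on $B_{n-J}^\perp\setminus B_{n-J'}^\perp$. By \eqref{sep}, this set is disjoint from $\Theta_{J'}+B_{n-J'}^\perp$, so the multiplier is $O(q^{-cJ})$ by Lemma~\ref{arcs}(a). Each $\alpha$ lies in at most $J$ of these supports. After decreasing $c$, we therefore have $\|U_J\varphi\|_2\ll q^{-cJ}\|\varphi\|_2$.

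If $a$ and $I$ are as above, only the scales $l<n<l+J$ contribute outside $I$. Hence $\|\1_{I^c}U_Ja\|_1\le2J\|a\|_1$. Lemma~\ref{CZ}(b) with $z=2q^{2cJ}$ now gives
\[
\E\,U_J\psi\ll(1+L/J)\,J\,\E g+e^{-2L}\ll L\,\E g+e^{-2L}.
\]
There are $O(\log L)$ values of $J$ in \eqref{two}, and the proposition follows.
\end{proof}

\section{Divergence in \texorpdfstring{$L^1$}{L1}}

It suffices to prove Theorem~\ref{bad} when $j\ge2$ is coprime to $p$. Indeed, the injective $\F_p$-linear map $a\mapsto a^{p^\nu}$ on $R$ has an $\F_p$-linear left inverse $\iota$. The averages along $u^{jp^\nu}$ for the action $a\mapsto T_{\iota(a)}$ are the averages along $u^j$ for $T$.

In this section a \emph{system} is a measure-preserving $R$-action $T$ on a probability space. For $f\ge0$ and $n\ge\deg H$, put
\[
\mathcal A_{n,H}f(x):=\min_{b\bmod H}\ \E_{\deg u<n,\ u\equiv b\bmod H}\,f(T_{u^j}x).
\]
Call $\alpha\in(0,1]$ \emph{attainable} if for all $H$, all $n_0\ge\deg H$ and all $\varepsilon>0$, there are a system and a bounded $f\ge0$ with
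\[
\int f\,d\mu\le\alpha,\qquad\mu\{x:\mathcal A_{n,H}f(x)\ge1\text{ for some }n\ge n_0\}>1-\varepsilon.
\]
The function $f=1$ shows that $1$ is attainable.

\begin{prop}\label{step}
If $\alpha$ is attainable, then so is $\alpha-\alpha^3/(32j)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{bad} assuming Proposition \ref{step}]
By iteration, every $\alpha\in(0,1]$ is attainable. For $i\ge1$, choose a system $X_i$ and a function $f_i$ for the parameters $\alpha=i^{-3}$, $H=1$, $n_0=i$ and $\varepsilon=2^{-i}$. On the product system, $g(x)=\sum_iif_i(x_i)$ is integrable. By the Borel--Cantelli lemma, almost every $x$ satisfies $\sup_{n\ge i}A_ng(x)\ge i$ for all large $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Fix $H$, $n_0$ and $\varepsilon$. We take a product of three systems.

\emph{The small scales.} Choose a system $X_1$, a bounded $f_1\ge0$ and an integer $n_1$ such that, outside a set of measure $\varepsilon$, we have $\mathcal A_{n,H}f_1\ge1$ for some $n\in[n_0,n_1]$. After adding a constant, we may assume that $\int f_1=\alpha$.

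Write $R=B\oplus B'$, where $B=\{a:\deg a<jn_1\}$ and $B'=t^{jn_1}R$. Replace $X_1$ by the product space $X_1^{B'}$, on which $B$ acts diagonally and $B'$ acts by shifting coordinates. Evaluate $f_1$ at the coordinate $0$. The properties above are preserved, because $u^j\in B$ for $\deg u<n_1$. In addition, $f_1\circ T_a$ and $f_1\circ T_{a'}$ are now independent whenever $a-a'\notin B$.

\emph{The power residues.} Choose $m\ge1$ so that $\beta:=j^{-m}\#B$ lies in $(\alpha/(8j),\alpha/8]$. Let $h$ be a product of $m$ distinct primes $\varpi\nmid H$ with $|\varpi|\equiv1\pmod j$. We take their degrees large, and $o(1)$ refers to this limit. Let $R$ act on $X_0=R/hR$ by translation. Let $\mathcal S\subset X_0$ be the set of $j$th powers of units, and put $Y=B-\mathcal S$.

The set $\mathcal S$ has density $j^{-m}-o(1)$, and this is less than $j^{-m}$. If $\varpi\nmid a$, the standard estimate for Jacobi sums shows that $y$ and $y+a$ are both nonzero $j$th powers for $j^{-2}|\varpi|+O_j(|\varpi|^{1/2})$ residues $y$ modulo $\varpi$. Hence any two of the sets $a-\mathcal S$, $a\in B$, meet in a set of density $j^{-2m}+o(1)$. By inclusion--exclusion, the density of $Y$ lies in $[\beta-\beta^2,\beta]$.

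Put $\phi=|h|j^{-m}\1_B$ on $X_0$. It has mean $\beta$. Each element of $\mathcal S$ has $j^m$ roots of order $j$, so
\begin{equation}\label{cover}
\E_{u\bmod h}\,\phi(y+u^j)\ge1\qquad(y\in Y).
\end{equation}
By the Gauss sum bound, $\E_{u\bmod h}\chi(u^j)=o(1)$ uniformly over the nontrivial additive characters $\chi$ of $X_0$. Since $\beta\le1/8$, Plancherel's theorem and Chebyshev's inequality show that
\begin{equation}\label{leak}
\E_{u\bmod h}\,\1_Y(y+u^j)\le1/4
\end{equation}
for all $y$ outside a set of density $\varepsilon$.

\emph{The large scales.} Let $n_2\ge\max(n_0,\deg Hh)$ be large. Choose $X_2$ and $f_2$ from the attainability of $\alpha$, with parameters $Hh$, $n_2$ and $\varepsilon$. On $X_0\times X_1\times X_2$, define
\[
f(y,x_1,x_2):=\1_{Y^c}(y)f_1(x_1)+(1-\alpha/2)\,\phi(y)f_2(x_2).
\]
Then
\[
\int f\le\alpha(1-\beta+\beta^2)+(1-\alpha/2)\alpha\beta=\alpha-\alpha\beta(\alpha/2-\beta)\le\alpha-\frac{\alpha^3}{32j}.
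\]

If $y\notin Y$, then $y+u^j\notin Y$ for $\deg u<n_1$, because $Y$ is $B$-invariant. So for $x_1$ outside a set of measure $\varepsilon$, we have $\mathcal A_{n,H}f\ge1$ for some $n\in[n_0,n_1]$.

Now let $y\in Y$ satisfy \eqref{leak}, and let $x_2$ and $n\ge n_2$ satisfy $\mathcal A_{n,Hh}f_2(x_2)\ge1$. Consider the average of $f$ at scale $n$ over a class $u\equiv b\pmod H$. Splitting this class modulo $Hh$ and using \eqref{cover}, we see that the second term of $f$ contributes at least $1-\alpha/2$.

The contribution of the first term is a function of $x_1$, and its mean is at least $3\alpha/4$ by \eqref{leak}. For each $u$ there are at most $j\,\#B$ values of $v$ with $v^j-u^j\in B$. By independence, the variance of this contribution is at most $j\,\#B\,\|f_1\|_\infty^2|H|q^{-n_2}$. If $n_2$ is large enough, the contribution is therefore at least $\alpha/2$ for all $b$, except on a set of $x_1$ of measure $\varepsilon$. Off that set, $\mathcal A_{n,H}f\ge1$.

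The exceptional sets have total measure at most $4\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\appendix

\section{An Ionescu--Wainger type multiplier theorem}\label{appIW}

\begin{proof}[Proof of Proposition \ref{IW}]
Let $\Omega=G/Q_sG$, with $Q_s$ as in the proof of Proposition~\ref{proj}. Suppose that the functions $F_\theta$, $\theta\in\Theta_s$, are constant on cosets of $B_n$. Expanding the $m$th power and using \eqref{sep} and $n\ge ms$, we find that
\begin{equation}\label{lift}
\E_{x\in B_K}\Big|\sum_\theta\chi_\theta(x)F_\theta(x)\Big|^m=\E_{y\in\Omega}\,\E_{x\in B_K}\Big|\sum_\theta\chi_\theta(y)F_\theta(x)\Big|^m.
\end{equation}
Apply this to $F_\theta=E_n(\overline{\chi_\theta}f)$ and to $UF_\theta$. We obtain $\|U^{[s]}f\|_m\le\|U\|_{m\to m}\|\Pi_{s,n}f\|_m$, so it remains to bound $\Pi_{s,n}$. This operator acts on each coset of $B_n$ separately, so we may assume that $K=n$. By \eqref{lift}, we must show that the function $F=\sum_{\theta\in\Theta_s}\wh f(\theta)\chi_\theta$ on $\Omega$ satisfies $\|F\|_m\le q^{o(s)}\|f\|_m$ as $s\to\infty$.

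By the Chinese remainder theorem, a point $y\in\Omega$ has independent coordinates $y_\varpi$. Write $F=\sum_IF_I$, where $F_I$ collects those $\theta$ for which the set of primes dividing $h_\theta$ is $I$. Then $F_I$ depends only on $y_I=(y_\varpi)_{\varpi\in I}$, and it has mean zero in each of these coordinates. Only sets with $\#I\le d$ occur, where $d:=\max_{\deg h\le s}\omega(h)=o(s)$. We claim that
\begin{equation}\label{ros}
\|F\|_m^m\le O(1)^d\sum_T\|Z_T\|_m^m,\qquad\text{where }Z_T^2:=\sum_{I\supseteq T}\E\big[|F_I|^2\,\big|\,y_T\big].
\end{equation}
Inequalities of this type are well known (compare \cite{Ta,KLLM}), and we include a proof.

Let $y'$ be an independent copy of $y$. Let $y^A$ be obtained from $y$ by taking the coordinates in $A$ from $y'$, and put $\widetilde F_I=\sum_{A\subseteq I}(-1)^{\#A}F_I(y^A)$. Then $\E_{y'}\widetilde F_I=F_I$. Exchanging $y_\varpi$ and $y'_\varpi$ changes the sign of $\widetilde F_I$ if $\varpi\in I$, and has no effect otherwise. Bonami's inequality \cite{Bon} says that a polynomial of degree at most $d$ in independent random signs has $L^m$ norm at most $(m-1)^{d/2}$ times its $L^2$ norm. Making the exchanges at random, we deduce that
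\[
\|F\|_m^2\le(m-1)^d\|\xi\|_l,\qquad\text{where }l=m/2,\quad\xi=\sum_I|\widetilde F_I|^2.
\]
Put $\xi_T=\sum_{I\supseteq T}\E[|\widetilde F_I|^2\mid y_T,y'_T]$. Expand $\E\xi^l$ as a sum over $I_1,\ldots,I_l$. In each term, the last factor may be conditioned on the coordinates in $T=I_l\cap(I_1\cup\cdots\cup I_{l-1})$. Given $I_1,\ldots,I_{l-1}$, there are at most $2^{ld}$ choices for $T$. Hence $\E\xi^l\le2^{ld}\,\E(\xi^{l-1}\max_T\xi_T)$, and H\"older's inequality gives $\|\xi\|_l\le2^{ld}\|\max_T\xi_T\|_l$. Finally, $\xi_T\le4^d\sum_{A\subseteq T}Z_T(y^A)^2$ by Cauchy--Schwarz. This proves \eqref{ros}.

For $\deg h\le s$, define an $\ell^2$-valued function on $\Omega$ by
\[
\mathcal Z_hf(y):=\Big(\sum_{\theta':\,h_{\theta'}=h}\wh f(\theta+\theta')\chi_{\theta'}(y)\Big)_\theta,
\]
where $\theta$ runs over the elements of $\Theta_{s-\deg h}$ with $h_\theta$ coprime to $h$. Each element of $\Theta_s$ arises as $\theta+\theta'$ for at most $2^d$ choices of $h$. Therefore $\sum_h\|\mathcal Z_hf\|_2^2\le2^d\|f\|_2^2$.

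By inclusion--exclusion, the $\theta$th coordinate of $\mathcal Z_hf(y)$ is a signed sum of $2^{\omega(h)}$ averages of $f\overline{\chi_\theta}$. These are taken over sets $\{x\in B_n:x\equiv y\bmod h'\}$ with $h'\mid h$. By \eqref{sep}, the characters $\chi_\theta$ in question are orthonormal on each such set. Bessel's inequality gives $|\mathcal Z_hf|\le2^d\|f\|_\infty$. Interpolating, we obtain
\[
\sum_h\|\mathcal Z_hf\|_m^m\le2^{dm}\|f\|_m^m.
\]
By Plancherel's theorem in the coordinates outside $T$, we have $Z_T\le\sum_h|\mathcal Z_hf|$, where $h$ runs over the polynomials of degree at most $s$ whose set of prime factors is $T$. There are at most $\binom s{\#T}=q^{o(s)}$ of these, since $\#T\le d$. Inserting these bounds in \eqref{ros} completes the proof.
\end{proof}

\section{A Calder\'on--Zygmund type estimate}

A \emph{box} is a coset in $B_K$ of some $B_l$ with $0\le l\le K$. Any two boxes are nested or disjoint.

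\begin{lem}\label{CZ}
Let $U$ be a sublinear operator taking Hilbert-space-valued functions on $B_K$ to nonnegative functions. Suppose that $\|U\psi\|_2\le C_1\|\psi\|_2$ for all $\psi$. Suppose also that $\|\1_{I^c}Ua\|_1\le C_2\|a\|_1$ whenever $a$ has mean zero and is supported on a box $I$.
\begin{enumerate}[label=(\alph*)]
\item If $1<r\le2$, then $\|U\psi\|_r\ll(C_1+C_2)\|\psi\|_r$.
\item If $|\psi|\le1$, $L\ge1$ and $z\ge2$, then
\[
\E\,U\psi\ll\Big(1+\frac L{\log z}\Big)(C_1\sqrt z+C_2)\,\E|\psi|+C_1e^{-2L}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $\lambda\ge\E|\psi|$, let $\mathcal I(\lambda)$ be the set of maximal boxes on which the average of $|\psi|$ exceeds $\lambda$. Let $\psi^\lambda$ be obtained from $\psi$ by averaging over each of these boxes. Since $[B_{l+1}:B_l]\ll1$, we have $|\psi^\lambda|\ll\lambda$. The usual Calder\'on--Zygmund argument gives a weak type $(1,1)$ bound $O(C_1+C_2)$, and (a) follows by Marcinkiewicz interpolation.

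For (b), put $\lambda_i=z^i(\E|\psi|+e^{-2L})$. We have $\psi^{\lambda_i}=\psi$ once $\lambda_i\ge1$. Hence
\[
\psi=\psi^{\lambda_0}+\sum_i\sum_{I\in\mathcal I(\lambda_i)}a_{i,I},\qquad a_{i,I}:=(\psi^{\lambda_{i+1}}-\psi^{\lambda_i})\1_I,
\]
where $i$ takes $O(1+L/\log z)$ values. The first term contributes $O(C_1\lambda_0)$. Each $a_{i,I}$ has mean zero, and
\[
\|a_{i,I}\|_1\le2\|\psi\1_I\|_1,\qquad\|a_{i,I}\|_\infty\ll z\lambda_i,\qquad\E\1_I\le\|\psi\1_I\|_1/\lambda_i.
\]
Using Cauchy--Schwarz on $I$ and the second hypothesis off $I$, we get
\[
\E\,Ua_{i,I}\le C_1(\E\1_I)^{1/2}\|a_{i,I}\|_2+C_2\|a_{i,I}\|_1\ll(C_1\sqrt z+C_2)\|\psi\1_I\|_1.
\]
For each $i$ the boxes in $\mathcal I(\lambda_i)$ are disjoint, so summing over $I$ and $i$ gives (b).
\end{proof}

\end{document}
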